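\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fL}{\mathfrak L}\newcommand{\fM}{\mathfrak M}
\newcommand{\fg}{\mathfrak g}\newcommand{\fs}{\mathfrak s}
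\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\GW}{\mathrm{GW}}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\st}{\mathrm{st}}
\newcommand{\PD}{\mathrm{PD}}\newcommand{\id}{\mathrm{id}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vfc}[1]{[#1]^{\mathrm{vir}}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A short proof of the Kontsevich--Manin axioms]
{A short proof of the Kontsevich--Manin axioms for global Kuranishi charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschi proved that the Gromov--Witten invariants given by the global
Kuranishi charts of Hirschi--Swaminathan satisfy the Kontsevich--Manin axioms,
for every closed symplectic manifold and in every genus. We give a simpler
proof. The part of the obstruction section that normalises the framing of a
curve contributes only a Thom class on the space of framings. Splitting and
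genus reduction then follow by computing one integral in two ways. No
equivalence of charts is constructed, and the charts need not be enlarged to
make the evaluation maps submersive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Since Gromov's paper \cite{Gr85}, counts of pseudoholomorphic curves have been
a principal source of invariants of a closed symplectic manifold $(X,\omega)$.
Closed curves give the Gromov--Witten invariants. Most of their applications go
through a short list of identities, formulated by Kontsevich and Manin
\cite{KM94}, which includes the associativity of the quantum product.

These identities have to be verified separately for each construction of the
invariants. Ruan and Tian \cite{RT97} did this for semipositive manifolds, and
Behrend \cite{Beh97} for projective varieties. For arbitrary closed symplectic
manifolds there are proofs by Fukaya and Ono \cite{FO99}, using Kuranishi
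structures, and by Schmaltz \cite{Sch19}, using polyfolds.

\subsection{Global Kuranishi charts}
Fix an $\omega$-tame almost complex structure $J$ and let
$M=\Mbar_{g,n}^{\,J}(X,A)$ be the moduli space of stable maps. Abouzaid, McLean
and Smith \cite{AMS21} found that in genus zero $M$ can be cut out of a single
finite-dimensional orbifold. This was extended to all genera in \cite{HS24} and
\cite{AMS24}.

\begin{definition}
An oriented \emph{global Kuranishi chart} $(G,\cT,\cE,\fs)$ for $M$ is given by
an oriented topological manifold $\cT$, an oriented vector bundle $\cE\to\cT$,
a compact connected Lie group $G$ with oriented Lie algebra $\fg$ that acts on
both with finite stabilisers, and an equivariant section $\fs$ with
$\fs^{-1}(0)/G\cong M$. Writing $\tau$ for the Thom class, its \emph{virtual
fundamental class} is the rational Borel--Moore class
\[
\vfc M=\fs^*\tau\cap[\cT/G]\in H_*(M)=\check H^*(M)^\vee .
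\]
\end{definition}

Fundamental classes of orbifolds carry the usual weight, the reciprocal of the
order of the generic stabiliser. We use the charts of Hirschi and Swaminathan
\cite{HS24}. For $2g-2+n>0$, the evaluation and stabilisation maps define the
\emph{Gromov--Witten homomorphism}
$\GW_{g,n,A}\colon H^*(X^n)\to H^*(\Mbar_{g,n})$ by
\[
\int_{\Mbar_{g,n}}\GW_{g,n,A}(\alpha)\,\beta
=\bigl\langle \ev^*\alpha\cdot\st^*\beta,\vfc M\bigr\rangle
\qquad\text{for all }\beta\in H^*(\Mbar_{g,n}).
\]

\subsection{Main result}
We give a new proof of the following theorem of Hirschi
\cite[Theorem~1.2]{Hir25}.

\begin{theorem}\label{thm:main}
For every closed symplectic manifold, the homomorphisms $\GW_{g,n,A}$ have the
following nine properties.
\end{theorem}

Here $\alpha=\alpha_1\times\dots\times\alpha_n$, all moduli spaces of curves
are in the stable range, and $\pi\colon\Mbar_{g,n+1}\to\Mbar_{g,n}$ forgets the
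last point.

\medskip\noindent\textit{(Effective)}
$\GW_{g,n,A}=0$ whenever $\omega(A)<0$.

\medskip\noindent\textit{(Homology)}
$\GW_{g,n,A}$ comes from a class in $H_*(X^n\times\Mbar_{g,n})$.

\medskip\noindent\textit{(Grading)}
That class has degree $2\bigl((\dim_\bC X-3)(1-g)+c_1(A)+n\bigr)$.

\medskip\noindent\textit{(Symmetry)}
$\GW_{g,n,A}$ is $S_n$-equivariant.

\medskip\noindent\textit{(Mapping to a point)}
With $\bE$ the Hodge bundle,\footnote{This is the statement proved in
\cite[Lemma~3.2]{Hir25}. The introduction of the arXiv version displays a
product of two Chern classes instead, which would be incorrect already for
$g=0$.}
\[
\GW_{g,n,0}(\alpha)=\int_X\alpha_1\cdots\alpha_n\cdot e(T_X\boxtimes\bE^\vee).
\]

\noindent\textit{(Fundamental class)}
$\GW_{g,n+1,A}(\alpha\times1)=\pi^*\GW_{g,n,A}(\alpha)$.

\medskip\noindent\textit{(Divisor)}
$\pi_!\GW_{g,n+1,A}(\alpha\times\gamma)
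=\langle\gamma,A\rangle\,\GW_{g,n,A}(\alpha)$ for $\gamma\in H^2(X)$.

\medskip\noindent\textit{(Splitting)}
Let $\varphi\colon\Mbar_{g_0,n_0+1}\times\Mbar_{g_1,n_1+1}\to\Mbar_{g,n}$ be
the gluing map for a partition $S_0\sqcup S_1$ of the marked points, and let
$\PD(\Delta_X)=\sum_k\gamma_k\times\gamma_k'$. Then
\[
\varphi^*\GW_{g,n,A}(\alpha)=(-1)^\epsilon\sum_{A_0+A_1=A}\sum_k
\GW_{g_0,n_0+1,A_0}(\alpha_{S_0}\times\gamma_k)\times
\GW_{g_1,n_1+1,A_1}(\gamma'_k\times\alpha_{S_1}),
\]
where $(-1)^\epsilon$ is the Koszul sign of reordering $\alpha$ as
$\alpha_{S_0}\times\alpha_{S_1}$.

\medskip\noindent\textit{(Genus reduction)}
For the gluing map $\psi\colon\Mbar_{g-1,n+2}\to\Mbar_{g,n}$,
\[
\psi^*\GW_{g,n,A}(\alpha)=\GW_{g-1,n+2,A}(\alpha\times\PD(\Delta_X)).
\]

The main difficulty lies in the last two axioms. A chart depends on framing the
domains, that is, on mapping them to a projective space. A nodal curve can be
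framed as a whole or after cutting the node, and the two choices give different
charts. In \cite[\S3]{Hir25}, the perturbation spaces are first enlarged until
the evaluation maps are submersions. The two charts are then related by a
double-sum construction modelled on \cite[\S6]{HS24}, and finally the groups
are enlarged to absorb the isotropy of $\Mbar_{g,n}$. Abouzaid, McLean and
Smith, whose invariants take values in generalised cohomology theories, compare
their own charts by means of a more general chart construction
\cite[\S\S4.5--4.13]{AMS24}.

With rational coefficients one can avoid comparing the charts. The obstruction
section has two components: a perturbation $\eta$ of the Cauchy--Riemann
equation, and a term $\sigma$ that normalises the framing. We impose $\eta=0$
first and make two observations.
\begin{enumerate}[(1),leftmargin=25pt]
\item On the space of framings of a $J$-holomorphic map, taken modulo $G$, the
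section $\sigma$ has exactly one zero, of index one. By the Thom isomorphism, a
second framing can therefore be added or removed under the integral sign. The
section $\sigma$ never has to be extended to a new thickening, and only its
continuity in the map is used.
\item A perturbation that is regular for a nodal map remains regular when the
node is cut, and evaluation at the two branches is then automatically
transverse to the diagonal.
\end{enumerate}
Both gluing axioms follow by integrating over curves that carry both framings.
The Divisor axiom becomes an integration along the fibre. We need no submersive
evaluation maps, no hypersurfaces in $X$, no tubular neighbourhoods and no
presentation of $\Mbar_{g,n}$ as a global quotient.

Several ideas are borrowed. The plan of working relative to the stack of
prestable curves is Behrend's, and Proposition~\ref{prop:relative}(b) and
Lemma~\ref{lem:stab} are topological versions of steps in \cite{Beh97}. Adding
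two perturbation spaces is a standard device, see for instance \cite{P16}, and
doubly framed curves appear in \cite{AMS21,HS24}. The argument for Symmetry is
that of \cite{Hir25}. Apart from standard facts about nodal curves, stable maps
and Borel--Moore homology, we quote two results: the gluing theorem for regular
curves (Theorem~\ref{thm:gluing}) and the existence of the charts
(Theorem~\ref{thm:chart}). Both are already needed to define the invariants. No
result of \cite{Hir25} is used.

\section{Review of the construction}\label{sec:review}

Coefficients are rational, $H_*$ is Borel--Moore homology and $H^*$ is \v Cech
cohomology. When a space $Y$ comes with a group action, all data on it are
equivariant, and $H_*(Y)$, $H^*(Y)$ and $[Y]$ refer to the quotient.
Appendix~\ref{app} recalls the operations we use and proves three elementary
lemmas.

\subsection{Thickenings}
Let $\cC\to B$ be a holomorphic family of marked prestable curves over a
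complex manifold. A \emph{rel--$C^\infty$ manifold} over $B$ is a space covered
by open subsets of $B\times\bR^k$, such that the transition maps preserve the
projection to $B$ and have continuous derivatives of all orders along $\bR^k$.
The implicit function theorem holds in the vertical directions, and
transversality will always mean vertical transversality.

\begin{theorem}[{\cite{Swa21}, \cite[\S2.2]{HS24}}]\label{thm:gluing}
Let $Y$ be an almost complex manifold and $F\to Y$ a complex vector bundle with
a connection. Among the pairs $(b,f)$ with $f\colon C_b\to Y$
pseudoholomorphic, those with surjective linearisation $D_f$ form an open set.
It is a Hausdorff rel--$C^\infty$ manifold over $B$ with vertical tangent
spaces $\ker D_f$. On the open subset where $H^1(C_b,f^*F)=0$, the spaces
$H^0(C_b,f^*F)$ form a rel--$C^\infty$ vector bundle. The manifold and the
bundle represent the functors of rel--$C^\infty$ families of such maps and
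sections.
\end{theorem}

The kernels are oriented by deforming $D_f$ to its complex-linear part. These
orientations vary continuously, also when nodes are smoothed
\cite[\S9.2, Appendix~B]{P16}.

Let $M_B$ be the space of pairs $(b,u)$ where $u\colon C_b\to X$ is a stable
$J$-holomorphic map of class $A$. Thus $M_B=M\times_{\fM_{g,n}}B$, where
$\fM_{g,n}$ is the stack of prestable curves.

\begin{definition}
A \emph{perturbation} $E$ for $\cC\to B$ consists of
\begin{itemize}[leftmargin=20pt]
\item a holomorphic map $\iota\colon\cC\to P$ to a product of projective
spaces, with $H^1(C_b,\iota^*T_P)=0$ for all $b$;
\item a complex vector bundle $E\to P\times X$ with a connection and a
complex-linear bundle map
$\langle\cdot\rangle\colon E\to\overline{\mathrm{Hom}}_\bC(T_P,T_X)$.
\end{itemize}
Its \emph{thickening} $T_B(E)$ is the space of triples $(b,u,\eta)$ with
$u\colon C_b\to X$ of class $A$ and
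\begin{equation}\label{eq:cr}
\eta\in\cV_{b,u}:=H^0(C_b,(\iota,u)^*E),\qquad
\bar\partial_Ju+\langle\eta\rangle\circ d\iota=0.
\end{equation}
We call $E$ \emph{regular} at $(b,u)\in M_B$ if $H^1(C_b,(\iota,u)^*E)=0$ and
the operator
\[
L(\xi,\eta)=D_u\xi+\langle\eta\rangle\circ d\iota
\]
maps $W^{2,2}(C_b,u^*T_X)\oplus\cV_{b,u}$ onto the $u^*T_X$-valued
$(0,1)$-forms of class $W^{1,2}$ on the normalisation of $C_b$. Write
$M_B(E)\subset M_B$ for the set of such points.
\end{definition}

\begin{corollary}\label{cor:thick}
The set $M_B(E)$ is open in $M_B$. Near it, $T_B(E)$ is an oriented
rel--$C^\infty$ manifold over $B$, with vertical tangent space $\ker L$ at
points of $M_B(E)$. The bundle $\cV$, its section $\eta$ and the evaluations at
marked points are rel--$C^\infty$. All of this commutes with base change in
$B$.
\end{corollary}

\begin{proof}
This is Gromov's graph trick, as in \cite[\S5]{HS24}. Use the connection to
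give the total space of $E$ the almost complex structure
\[
(v_1,v_2,v_3)\longmapsto(iv_1,\;Jv_2+2J\langle e\rangle v_1,\;iv_3)
\qquad\text{on }T_eE=T_P\oplus T_X\oplus E.
\]
Its pseudoholomorphic curves are the triples $(\iota,u,\eta)$ with $\iota$
holomorphic that solve \eqref{eq:cr}. At $\eta=0$ the linearisation is
triangular, and its part with $\iota$ fixed is onto exactly when $E$ is
regular. There the manifold of regular curves in $E$ submerses onto the
manifold of regular curves in $P$, and $T_B(E)$ is the preimage of the section
$b\mapsto\iota|_{C_b}$. For $\cV$, take $F$ to be the pullback of $E$ to its
own total space. The remaining claims follow from the universal property.
\end{proof}

We always shrink $T_B(E)$ to such a neighbourhood, with
$\eta^{-1}(0)=M_B(E)$, and define the \emph{relative virtual class}
\[
[M_B]_E:=\eta^*\tau\cap[T_B(E)]\in H_*(M_B(E)).
\]
For a holomorphic submersion $q\colon D\to B$ we have
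$T_D(E)=T_B(E)\times_BD$, and so
\begin{equation}\label{eq:pullback}
[M_D]_E=q^![M_B]_E.
\end{equation}
If $\cC$ is a disjoint union of two families, we take a perturbation on each
and form the fibre product of the thickenings over $B$.

Several times below we identify two manifolds of solutions near $\eta=0$. In
each case the evident map between them is injective, is rel--$C^\infty$ by the
universal property, and is bijective on vertical tangent spaces. It is
therefore an open embedding.

\subsection{The chart}\label{subsec:chart}
Suppose first that $n=0$. Choose a Hermitian line bundle $\cO_X(1)$ with a
connection whose curvature is $-2\pi i$ times a symplectic form taming $J$. For
$p\gg0$ the holomorphic line bundle
\[
\fL_u=(\omega_C\otimes u^*\cO_X(1)^{\otimes3})^{\otimes p}
\]
is very ample with vanishing $H^1$ for every $(C,u)\in M$. Let $m$ be its
degree, let $N=m-g$, and put $\cG=\mathrm{PGL}(N+1,\bC)$ and
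$G=\mathrm{PU}(N+1)$. Let $B_0$ be the smooth variety of connected nodal curves
$\iota\colon C\hookrightarrow\bP^N$ of genus $g$ and degree $m$ that span
$\bP^N$ and satisfy $H^1(C,\iota^*\cO(1))=0$. The Hermitian metric on $\cO(k)$
and a $J$-linear connection on $T_X$ make
\[
E=\overline{\mathrm{Hom}}_\bC(T_{\bP^N},T_X)\otimes\cO(k)\otimes
\overline{H^0(\bP^N,\cO(k))}
\]
a $G$-equivariant perturbation. A point of $\cT$ is a solution $(b,u,\eta)$ of
\eqref{eq:cr}, subject to open conditions, together with an element
$\zeta\in H^1(C_b,\cO)$ such that
$\exp\zeta=[\iota^*\cO(1)\otimes\fL_u^{-1}]$. The obstruction section is
\[
\fs=(\eta,\sigma),\qquad
\sigma=(\zeta,\log\lambda(\iota,u))\in H^1(C_b,\cO)\oplus\fg_\bC/\fg .
\]
Here $\lambda(\iota,u)\in\cG/G$ is the function $\lambda_{\mathcal U}$ of
\cite[Definition~3.10]{HS24}, and $\log\colon\cG/G\to\fg_\bC/\fg$ comes from
the polar decomposition. We need only that $\lambda$ is continuous and that
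$\lambda(a\iota,u)=a\lambda(\iota,u)$ for $a\in\cG$.

\begin{theorem}[{\cite[\S\S3--5]{HS24}}]\label{thm:chart}
For $k\gg0$, the perturbation $E$ is regular at every framed stable
$J$-holomorphic map with $\sigma=0$, and these data form a global Kuranishi
chart for $M$. Near $Z=\fs^{-1}(0)$, forgetting $\zeta$ is a local isomorphism
from $\cT$ to $T_{B_0}(E)$.
\end{theorem}

The thickening is oriented as in Corollary~\ref{cor:thick}. The summand
$\fg_\bC/\fg$ is oriented as a quotient of the complex space $\fg_\bC$, by the
same rule as $\cT/G$, so that the orientation of $\fg$ cancels.

For $n>0$, let $B_n\subset\Mbar_{g,n}(\bP^N,m)$ be the preimage of $B_0$. The
chart $\cT_n$ is by definition the pullback of the one above along
$B_n\to B_0$. Note that $B_{n+1}$ is the universal curve over $B_n$. In the
exceptional case $A=0$, $g\le1$, the marked points are instead included from
the start, with $\omega_C(x_1+\dots+x_n)$ in place of $\omega_C$. We write $B$
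for the base in all cases. The map $B\to\fM_{g,n}$ is smooth because
$H^1(C,\iota^*T_{\bP^N})=0$.

We make two normalisations. First, we may assume that \emph{$\cT$ is an open
subset of $T_B(E)$}. Forgetting $\zeta$ is injective on the compact set $Z$,
hence on a neighbourhood of it. For $b\in B_n$ over $b_0\in B_0$, the map
$C_b\to C_{b_0}$ contracts trees of spheres. On these trees $d\iota=0$ and all
bundles pulled back from $C_{b_0}$ are trivial. So pulling back changes neither
$H^*(C,(\iota,u)^*E)$ nor the kernel, cokernel and orientation of $L$, and
$T_{B_0}(E)\times_{B_0}B_n$ is open in $T_{B_n}(E)$.

Second, we may assume that \emph{$\dim G$ is even}. If it is odd, multiply $B$
and $\cG$ by $\bC^*$, multiply $G$ by $S^1$, and append $\log|z|$ to $\sigma$.
This multiplies $\cT/G$ by $\bR$ and appends the identity section, so $\vfc M$
is unchanged. All Thom classes and fundamental classes below now have even
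degree, and reordering them produces no signs.

Since Thom classes are multiplicative,
\begin{equation}\label{eq:factor}
\vfc M=\theta\cap[M_B]_E\quad\text{in }H_*(Z)=H_*(M),
\qquad\text{where }\theta:=\sigma^*\tau .
\end{equation}
This formula involves $\sigma$ only on a neighbourhood of $Z$ in $M_B$.

\section{The two factors of the virtual class}

\subsection{Framings}
Let $\Fr(C)$ be the fibre of $B\to\fM_{g,n}$ over a marked curve $C$. It is the
complex manifold of \emph{framings} $\iota\colon C\to\bP^N$ that define points
of $B$, and it is also the fibre of $M_B\to M$ over any stable map with domain
$C$. The group $\cG$ acts freely on it, since $\iota(C)$ is connected and spans
$\bP^N$.

\begin{lemma}\label{lem:index}
For every $(C,u)\in M$, the section $\sigma(\,\cdot\,,u)$ has exactly one zero
on $\Fr(C)/G$, and its index is $+1$.
\end{lemma}

\begin{proof}
Let $C_0$ be the domain of $u$ after forgetting the marked points and
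stabilising the map; in the exceptional case let $C_0=C$. The zeros of $\sigma$
are framings pulled back from $C_0$. So are all nearby framings, as they have
the same degree on each component. We may therefore replace $C$ by $C_0$.

The map $\Fr(C)\to\Pic(C)$, $\iota\mapsto\iota^*\cO(1)$, is a holomorphic
submersion, by the Euler sequence and the vanishing of
$H^1(C,\iota^*\cO(1))$. Thus $\zeta$ is a holomorphic submersion. Its zero set
is given by the bases of $H^0(C,\fL_u)$ up to scale, which form one free
$\cG$-orbit. By equivariance, a suitable base point identifies $\lambda$ on
this orbit with the projection $\cG\to\cG/G$. So $\log\lambda$ vanishes on
exactly one $G$-orbit, and its normal derivative there is the identity of
$\fg_\bC/\fg$.
\end{proof}

\subsection{The relative virtual class}

\begin{proposition}\label{prop:relative}
Let $E$ be a perturbation for any family $\cC\to B$.
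\begin{enumerate}[\normalfont(a),leftmargin=25pt]
\item If $E'$ is another perturbation, then $[M_B]_E=[M_B]_{E'}$ on
$M_B(E)\cap M_B(E')$.
\item Suppose $\cC$ is obtained from a family $\cC'\to B$ by identifying two
marked points $y,y'$. Let $M'_B\supset M_B$ be the space of stable maps on
$\cC'$, and let $\delta$ be the pullback of the Thom class of $\Delta_X$ under
$(u(y),u(y'))$. Then $E$ is a perturbation for $\cC'$, we have
$M_B(E)\subset M'_B(E)$, and
\[
[M_B]_E=\delta\cap[M'_B]_E\quad\text{on }M_B(E).
\]
\item If $A=0$, then $M_B(E)$ is open in $X\times B$ and
$[M_B]_E=e(T_X\boxtimes\bE^\vee)\cap[M_B(E)]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each part is an application of Lemma~\ref{lem:cut}.

(a) The sum $E\oplus E'$ over $P\times P'\times X$ is a perturbation, regular
where both summands are. The operator $L$ of $E$ is the restriction of that of
$E\oplus E'$ to the kernel of $(\xi,\eta,\eta')\mapsto\eta'$. By
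Lemma~\ref{lem:linear}, the section $\eta'$ cuts $T_B(E)$ out of
$T_B(E\oplus E')$ transversely and with the right orientation. Hence
$[M_B]_{E\oplus E'}=[M_B]_E$. The same holds for $E'$.

(b) For a holomorphic bundle $F$ on $C=C_b$ there is an exact sequence
\[
0\to H^0(C,F)\to H^0(C',F)\xrightarrow{\,j\,}F_y\to H^1(C,F)\to H^1(C',F)\to0,
\]
where $js=s(y)-s(y')$. Taking $F=\iota^*T_P$ shows that $E$ is a perturbation
for $\cC'$. At a point of $M_B(E)$, taking $F=(\iota,u)^*E$ shows that
$H^1(C',F)=0$ and that $j$ is onto. The operators $L$ for $C$ and $L'$ for $C'$
have the same target, and $L$ is the restriction of $L'$ to the kernel of the
complex-linear surjection
\[
\ell(\xi,\eta)=(j\xi,j\eta)\in T_{u(y)}X\oplus F_y .
\]
So $L'$ is onto, and by Lemma~\ref{lem:linear}, $\ell$ is still onto when
restricted to $\ker L'$.

Consequently $W=\{u(y)=u(y')\}$ is cut out transversely in the thickening $T'$
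for $\cC'$, and $\delta\cap[T']=[W]$. Over $W$ the section $j\eta$ is
transverse, and its zero set is $T_B(E)$, with the right orientation by the
same lemma. Now apply Lemma~\ref{lem:cut} to $W$ with $\rho=j$.

(c) The maps are constant. At a constant map with value $x$, the operator $L$
is complex linear and there is an exact sequence of complex vector spaces
\[
0\to T_xX\to\ker L\xrightarrow{\,d\eta\,}\cV\to
T_xX\otimes H^1(C_b,\cO)\to0.
\]
So the image $Q$ of $d\eta$ is a subbundle of $\cV$ over $M_B(E)$, with
quotient $T_X\boxtimes\bE^\vee$. Choose an equivariant projection onto $Q$ and
extend it to an equivariant rel--$C^\infty$ projection $\rho$ of $\cV$ over a
neighbourhood. (Extend it as an endomorphism by a partition of unity, average,
and take the spectral projection for the eigenvalues near $1$.) Then
$\rho\eta$ is a transverse section of the image of $\rho$. Its zero set
contains the manifold $M_B(E)$ and has the same dimension, so the two agree
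near $M_B(E)$. There $\eta=0$ and $\ker\rho\cong T_X\boxtimes\bE^\vee$, and
Lemma~\ref{lem:cut} gives the formula.
\end{proof}

\section{Kontsevich--Manin axioms}

\subsection{The first five axioms}
The space $M$ is empty if $\omega(A)<0$, and $\GW_{g,n,A}$ comes from
$(\ev,\st)_*\vfc M$. Since the rank of $\sigma$ equals $\dim\Fr(C)/G$, formula
\eqref{eq:factor} shows that $\vfc M$ has degree
$2(3g-3+n)+\operatorname{ind}D_u$, which Riemann--Roch evaluates as claimed.
This gives the Effective, Homology and Grading axioms.

\begin{lemma}[Mapping to a point]\label{lem:point}
If $A=0$, then $\vfc M=e(T_X\boxtimes\bE^\vee)\cap[X\times\Mbar_{g,n}]$.
\end{lemma}

\begin{proof}
By \eqref{eq:factor} and Proposition~\ref{prop:relative}(c), it suffices to
show that $\theta\cap[M_B]=[M]$. This is an identity in top degree, so we may
check it in orbifold charts of $M=X\times\Mbar_{g,n}$. There it follows from
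Lemmas~\ref{lem:index} and~\ref{lem:thom}, applied to the submersion
$M_B/G\to M$.
\end{proof}

The Hodge bundle is $S_n$-equivariant, $\pi^*\bE=\bE$ and $\pi_!\pi^*=0$. Hence
Lemma~\ref{lem:point} also gives the Symmetry, Fundamental class and Divisor
axioms for $A=0$. In proving these three axioms we may thus assume $A\ne0$, so
that $\cT_n=\cT_0\times_{B_0}B_n$.

The group $S_n$ acts holomorphically on $B_n$ over $B_0$. It therefore acts on
the chart preserving the section and the orientations, and fixes $\vfc M$. This
proves the Symmetry axiom.

\subsection{Fundamental class axiom}\label{subsec:fund}
The next lemma will also be used for the gluing axioms. Consider maps
$f\colon\cN\to\Mbar_{g,n}$ and $h\colon\wh B\to B$ of one of two kinds.
\begin{enumerate}[(i),leftmargin=25pt]
\item $f=\pi$, and $\wh B=B_{n+1}$ is the universal curve over $B=B_n$.
\item $f$ is $\varphi$ or $\psi$, and $\wh B=B\times_{\fM_{g,n}}\fM'$, where
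$\fM'$ is $\fM_{g_0,n_0+1}\times\fM_{g_1,n_1+1}$ or $\fM_{g-1,n+2}$
respectively.
\end{enumerate}
In case (ii), a point of $\wh B$ is a point $b\in B$ together with a node of
$C_b$ with ordered branches, of the given type. The space $\wh B$ is finite
over $B$ and smooth over $\fM'$, hence a complex manifold. In both cases put
$\wh\cT=\cT\times_B\wh B$. Then $h\colon\wh\cT\to\cT$ is proper, and
stabilisation gives a map $\st\colon\wh\cT\to\cN$ with
$f\circ\st=\st\circ h$.

\begin{lemma}\label{lem:stab}
For $\beta\in H^*(\cN)$ we have
$h_*(\st^*\beta\cap[\wh\cT])=\st^*f_!\beta\cap[\cT]$. Consequently,
\begin{equation}\label{eq:restrict}
\int_\cN f^*\GW_{g,n,A}(\alpha)\,\beta
=\bigl\langle\ev^*\alpha\cdot\st^*\beta,\ \fs^*\tau\cap[\wh\cT]\bigr\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Poincar\'e dual of $(f,\id)_*[\cN]$ in
$\Mbar_{g,n}\times\cN$, with support in the graph of $f$. Both
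\[
(\st\times\id)^*\Gamma\cap[\cT\times\cN]\qquad\text{and}\qquad
(h,\st)_*[\wh\cT]
\]
are classes of degree $d=\dim\wh\cT/G$ on the closed set
\[
R=\{(t,z)\in\cT/G\times\cN:\st(t)=f(z)\}.
\]
Over the open subset of $\cT$ where the domain is stable, $\st$ is a submersion
and $\wh\cT$ is the orbifold fibre product $\cT\times_{\Mbar_{g,n}}\cN$. There
the two classes agree, by base change in orbifold charts.

The rest of $R$ has dimension at most $d-2$. Indeed, $\cT\to B$ is a submersion
and $B\to\fM_{g,n}$ is smooth, so the domains with at least $k$ nodes have real
codimension $2k$ in $\cT$. In case (i), the fibres of $f$ have real dimension
two and an unstable domain has a node. In case (ii), $f$ is finite and an
unstable domain with singular stabilisation has at least two nodes.

So the two classes are equal. Capping with $\beta$ and pushing forward to $\cT$
gives the first claim. Pairing it with $\ev^*\alpha\cdot\fs^*\tau$ gives the
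second.
\end{proof}

In case (i), $\wh\cT$ is the chart with $n+1$ marked points. The right-hand
side of \eqref{eq:restrict} is then
$\int_\cN\GW_{g,n+1,A}(\alpha\times1)\,\beta$, which proves the Fundamental
class axiom.

\subsection{Divisor axiom}
Write $M_n=\Mbar^{\,J}_{g,n}(X,A)$ with $A\neq0$, and let $h$ forget the last
marked point.

\begin{proposition}[Divisor]\label{prop:divisor}
For $\gamma\in H^2(X)$ we have
\[
h_*(\ev_{n+1}^*\gamma\cap\vfc{M_{n+1}})=\langle\gamma,A\rangle\,\vfc{M_n}.
\]
\end{proposition}

\begin{proof}
Over the smooth domains, $h\colon\cT_{n+1}\to\cT_n$ is a bundle of closed
oriented surfaces, and $\ev_{n+1}$ restricts on each fibre to a map of class
$A$. So
\[
h_*(\ev_{n+1}^*\gamma\cap[\cT_{n+1}])=\langle\gamma,A\rangle\,[\cT_n]
\]
holds there. Both sides have top degree and the singular domains have
codimension two, so it holds on all of $\cT_n$. Now cap with $\fs^*\tau$.
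\end{proof}

Pairing with $\ev^*\alpha\cdot\st^*\beta$ gives the Divisor axiom.

\begin{remark}
Proposition~\ref{prop:divisor} does not require $2g-2+n>0$. Neither does the
identity $h_*\vfc{M_{n+1}}=0$, which holds because $h_*[\cT_{n+1}]$ lies above
the top degree. These are the forms that the last two axioms take in the
unstable range.
\end{remark}

\subsection{Splitting and genus reduction axioms}
We now allow any $A$ and take up case (ii) of \S\ref{subsec:fund}. If $f=\psi$,
let $M'=\Mbar^{\,J}_{g-1,n+2}(X,A)$. If $f=\varphi$, let $M'$ run through the
products
\[
\Mbar^{\,J}_{g_0,n_0+1}(X,A_0)\times\Mbar^{\,J}_{g_1,n_1+1}(X,A_1),
\qquad A_0+A_1=A,
\]
of which finitely many are nonempty by Gromov compactness. Give each product
the product chart, so that $\vfc{M'}$ is the product of the two virtual
classes. Formula \eqref{eq:factor} and Lemma~\ref{lem:index} pass to products.
Let $y,y'$ be the marked points to be glued, let $\delta$ be as in
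Proposition~\ref{prop:relative}(b), and let $\ev$ evaluate at the other $n$
points.

\begin{proposition}\label{prop:glue}
For $\beta\in H^*(\cN)$ and $c=\ev^*\alpha\cdot\st^*\beta$,
\[
\int_\cN f^*\GW_{g,n,A}(\alpha)\,\beta
=\sum_{M'}\bigl\langle c,\ \delta\cap\vfc{M'}\bigr\rangle .
\]
\end{proposition}

Since $\delta$ is the pullback of $\PD(\Delta_X)$, this is the Genus reduction
axiom when $f=\psi$. When $f=\varphi$, reorder $\alpha$ as
$(-1)^\epsilon\alpha_{S_0}\times\alpha_{S_1}$ and move the even class
$\sum_k\gamma_k\times\gamma_k'$ between the two factors. The result is the
Splitting axiom.

\begin{proof}
By \eqref{eq:restrict}, the left-hand side is
$\langle c,\theta\cap[M_{\wh B}]_E\rangle$. Cutting the distinguished node
sends $M_{\wh B}$ continuously to the disjoint union of the spaces $M'$. Fix
one $M'$ and replace $M_{\wh B}$ by the open and closed part lying over it.
Write $G',B',E',\sigma',\theta'$ for the data of the chart of $M'$. By
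\eqref{eq:factor}, we must show that
\begin{equation}\label{eq:goal}
\bigl\langle c,\ \theta\cap[M_{\wh B}]_E\bigr\rangle
=\bigl\langle c,\ \theta'\delta\cap[M'_{B'}]_{E'}\bigr\rangle .
\end{equation}

Consider the complex manifold
\[
D=\wh B\times_{\fM'}B',
\]
with its action of $G\times G'$. A point of $D$ is a curve $C'\in\fM'$ with two
framings, one of $C'$ and one of the glued curve $C$. The projections
\[
q\colon D/G'\to\wh B,\qquad q'\colon D/G\to B'
\]
are submersions, with fibres $\Fr(C')/G'$ and $\Fr(C)/G$ respectively. A stable
map on $C$ is the same as a stable map on $C'$ with $u(y)=u(y')$. So the space
$M_D$ of such maps of the chosen class is the base change to $D$ both of
$M_{\wh B}$ and of $\{u(y)=u(y')\}\subset M'_{B'}$. We compute
\[
I=\bigl\langle c,\ \theta\theta'\cap[M_D]_E\bigr\rangle
\]
in two ways.

By \eqref{eq:pullback}, $\theta\cap[M_D]_E=q^!(\theta\cap[M_{\wh B}]_E)$. By
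Lemma~\ref{lem:index}, $\sigma'$ has exactly one zero, of index one, in the
fibre of $q$ over each stable map. Lemma~\ref{lem:thom} now shows that the
common zero set of $\sigma$ and $\sigma'$ is compact, and that $I$ is the
left-hand side of \eqref{eq:goal}.

Near this common zero set, $E$ is regular for $C$ and $E'$ is regular for $C'$.
Parts (b) and (a) of Proposition~\ref{prop:relative}, followed by
\eqref{eq:pullback}, give there
\[
[M_D]_E=\delta\cap[M'_D]_E=\delta\cap[M'_D]_{E'}
=q'^{\,!}\bigl(\delta\cap[M'_{B'}]_{E'}\bigr).
\]
By Lemma~\ref{lem:index} again, $\sigma$ has exactly one zero, of index one, in
the fibre of $q'$ over each stable map with $u(y)=u(y')$. So
Lemma~\ref{lem:thom} shows that $I$ is the right-hand side of \eqref{eq:goal}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Omitting the node and the class $\delta$, the proof of \eqref{eq:goal} shows
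that any two charts from \S\ref{subsec:chart} for the same $M$ have the same
virtual class. So the equivalence of charts proved in \cite[\S6]{HS24} is not
needed for this either.
\end{remark}

\appendix
\section{Thom classes and orientations}\label{app}

Our spaces are locally compact, Hausdorff and finite-dimensional. If $G$ acts
on $Y$ with finite stabilisers, the rational (co)homology of $Y/G$ can be
computed on $(Y\times U)/G$, in any given range of degrees and up to a shift,
where $U$ is a highly connected even-dimensional Stiefel manifold with a free
$G$-action; compare \cite{EG98}. Equivariant oriented bundles therefore have
Thom classes, and the following standard facts \cite[Chapter~III]{KS94} apply
to quotients.
\begin{itemize}[leftmargin=20pt]
\item Cap product with a class supported in a closed set $Z\subset Y$ maps
$H_*(Y)$ to $H_*(Z)$, and depends only on a neighbourhood of $Z$.
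\item Proper maps have pushforwards, which satisfy the projection formula.
\item An oriented submersion $q$, that is, a map with oriented fibres which is
locally of the form $Y\times\bR^r\to Y$, has a pullback $q^!$. It preserves
fundamental classes and commutes with cap products and, in cartesian squares,
with proper pushforwards.
\item Homology vanishes above the dimension. Hence a class of top degree is
determined locally, and is determined by its restriction to the complement of a
closed set of smaller dimension.
\end{itemize}
All dimensions and ranks below are even.

\begin{lemma}\label{lem:cut}
Let $s$ be a section of an oriented bundle $V$ over an oriented
rel--$C^\infty$ manifold $T$. Let $\rho\colon V\to Q$ be a surjection onto an
oriented bundle such that $\rho s$ is rel--$C^\infty$ and transverse to zero
along $s^{-1}(0)$. Near $s^{-1}(0)$, let $T_0$ be the zero set of $\rho s$,
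with the induced orientation. Then
\[
s^*\tau_V\cap[T]=(s|_{T_0})^*\tau_{\ker\rho}\cap[T_0].
\]
\end{lemma}

\begin{proof}
A splitting $V=\ker\rho\oplus Q$ gives $\tau_V=\tau_{\ker\rho}\,\tau_Q$. By the
implicit function theorem $\rho s$ is locally a coordinate projection, so
$(\rho s)^*\tau_Q\cap[T]=[T_0]$.
\end{proof}

\begin{lemma}\label{lem:thom}
Let $q\colon Y'\to Y$ be an oriented submersion of relative dimension $r$. Let
$\sigma$ be a continuous section of an oriented bundle of rank $r$ over an open
subset of $Y'$, with exactly one zero in each fibre, of index $+1$. Then $q$
maps $\sigma^{-1}(0)$ homeomorphically onto $Y$, and
\[
q_*(\sigma^*\tau\cap q^!x)=x\qquad\text{for all }x\in H_*(Y).
\]
\end{lemma}

\begin{proof}
Trivialise $q$ near the zero over a point of $Y$, and take a small ball in the
fibre around that zero. In all nearby fibres $\sigma$ has degree one on the
boundary of the same ball, so their zeros lie inside it. Hence the zero depends
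continuously on the point of $Y$, which is the first claim. By the projection
formula, $x\mapsto q_*(\sigma^*\tau\cap q^!x)$ is multiplication by the
integral of $\sigma^*\tau$ along the fibres. That integral is an element of
$H^0(Y)$, and its value at each point is the index.
\end{proof}

A real Fredholm operator between complex Banach spaces whose antilinear part is
compact is joined to its complex-linear part by a segment of Fredholm
operators. This orients its determinant line, and thus its kernel if it is
onto. This is how $\ker L$ is oriented in Corollary~\ref{cor:thick}.

\begin{lemma}\label{lem:linear}
Let $L\colon V\to W$ be such an operator, and let $\ell\colon V\to Q$ be a
bounded complex-linear surjection onto a finite-dimensional space. If
$L_0=L|_{\ker\ell}$ is onto, then
\[
0\to\ker L_0\to\ker L\xrightarrow{\,\ell\,}Q\to0
\]
is an exact sequence of oriented vector spaces.
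\end{lemma}

\begin{proof}
Any $v\in V$ can be moved into $\ker L$ by adding an element of $\ker\ell$,
which gives exactness. The isomorphism $\det L\cong\det L_0\otimes\det Q$ is
defined and continuous along the whole segment. At the complex-linear end it
respects the complex orientations.
\end{proof}

\end{document}
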